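\documentclass[12pt, reqno]{amsart}

\usepackage{fullpage}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\inv}{^{-1}}
\newcommand{\sbl}[1]{\langle#1\rangle}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\VN}{\mathrm{VN}}
\newcommand{\Mean}{\mathrm{M}_k}

\title{The Norm Gap for Homomorphisms of Fourier Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{43A30, 43A22, 46L10}
\keywords{Fourier algebra, norm gap, half-isomorphism, semi-homomorphism}

\begin{document}

\begin{abstract}
We prove that, for arbitrary locally compact groups $G$ and $H$, every nonzero homomorphism $A(G)\to B(H)$ of norm less than $(1+\sqrt2)/2$ is induced by an affine or anti-affine map on an open coset. The constant is optimal. This answers a question of Kuznetsova and Roydor and removes the matrix norms from their gap theorem.
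\end{abstract}

\maketitle

\section{Introduction}

The \emph{Fourier--Stieltjes algebra} $B(G)$ of a locally compact group $G$ consists of the functions $u(g)=\langle\pi(g)\xi,\eta\rangle$, where $\pi$ is a continuous unitary representation of $G$. Multiplication is pointwise, and $\|u\|$ is the least possible value of $\|\xi\|\|\eta\|$. The coefficients of the left regular representation $\lambda$ form a closed ideal, the \emph{Fourier algebra} $A(G)$. Its dual is the group von Neumann algebra $\VN(G)$, and its spectrum is $G$. Our reference for these algebras is \cite{Eymard}.

Every algebra homomorphism $\Phi:A(G)\to B(H)$ is bounded and is \emph{induced} by a continuous map $\alpha:Y\to G$ on an open set $Y\subseteq H$. This means that $\Phi u=u\circ\alpha$ on $Y$ and $\Phi u=0$ elsewhere. Suppose that $Y=h_0H_0$ for a subgroup $H_0$ and that
\[
\alpha(h_0x)=g_0\theta(x)\qquad(x\in H_0)\,.
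\]
We call $\alpha$ \emph{affine} if $\theta$ is a homomorphism, and \emph{anti-affine} if $\theta$ is an anti-homomorphism. In both cases $\|\Phi\|=1$. We write $\|\Phi\|_{(2)}$ for the norm of $\mathrm{id}_{M_2}\otimes\Phi^*$, so that $\|\Phi\|\le\|\Phi\|_{(2)}\le\|\Phi\|_{cb}$.

\medskip

Cohen \cite{Cohen} found all homomorphisms when $G$ and $H$ are abelian, and Ilie and Spronk \cite{IS} found the completely bounded ones when $G$ is amenable. For arbitrary groups, Walter \cite{Walter} described the isometric isomorphisms, and Pham extended this as follows.

\begin{proposition}[\cite{Pham}]\label{prp:pham}
Every nonzero contractive homomorphism $A(G)\to B(H)$ is induced by an affine or anti-affine map.
\end{proposition}

For abelian groups it has long been known that the norm cannot be slightly larger than $1$. This is due to Saeki \cite{Saeki} for idempotents and to Kalton and Wood \cite{KW} for homomorphisms. Mudge and Pham carried Saeki's theorem over to all groups.

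\begin{proposition}[\cite{MP}]\label{prp:mp}
A nonzero idempotent in $B(H)$ of norm less than $(1+\sqrt2)/2$ is the indicator function of an open coset.
\end{proposition}

They proved this, more generally, for completely bounded multipliers of $A(H)$. Homomorphisms of small norm for nonabelian groups were studied by Kuznetsova and Roydor.

\begin{proposition}[\cite{KR}, Theorems 1.1 and 1.2]\label{prp:kr}
There is an $\varepsilon_0>0$ such that the following hold for all $G$ and $H$.
\begin{enumerate}
\item[(i)] A nonzero homomorphism $\Phi:A(G)\to B(H)$ with $\|\Phi\|_{(2)}<\sqrt5/2$ is induced by an affine map.
\item[(ii)] An isomorphism $\Phi:A(G)\to A(H)$ with $\|\Phi\|_{(2)}<\sqrt{3/2}$ is induced by an affine map.
\item[(iii)] An isomorphism $\Phi:A(G)\to A(H)$ or $\Phi:B(G)\to B(H)$ with $\|\Phi\|\|\Phi\inv\|<1+\varepsilon_0$ is induced by an affine or anti-affine map.
\end{enumerate}
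\end{proposition}

In \cite[Section 2]{KR} they asked for the optimal constants, and for amenable $G$ they obtained the conclusion of (i) from $\|\Phi\|_{cb}<2/\sqrt3$. (In that special case the theorem of \cite{MP} can be inserted into their argument.) Their result for the ordinary norm is (iii). It is confined to isomorphisms, requires a bound on the inverse, and gives no value for $\varepsilon_0$.

We determine the exact gap for the ordinary norm, with no hypothesis on the groups or on the homomorphism.

\begin{theorem}\label{thm:main}
Let $G$, $H$ be locally compact groups, and let $\Phi:A(G)\to B(H)$ be a nonzero algebra homomorphism with
\[
\|\Phi\|<\frac{1+\sqrt2}{2}\,.
\]
Then $\Phi$ is induced by a continuous affine or anti-affine map on an open coset of $H$. In particular, $\|\Phi\|=1$. The constant cannot be increased.
\end{theorem}

\begin{corollary}\label{cor:iso}
Every algebra isomorphism $A(G)\to A(H)$ or $B(G)\to B(H)$ of norm less than $(1+\sqrt2)/2$ is induced by an affine or anti-affine homeomorphism $H\to G$. Hence it is isometric, and $G$, $H$ are topologically isomorphic.
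\end{corollary}

Proposition \ref{prp:pham} is the case $\|\Phi\|\le 1$ of Theorem \ref{thm:main}, and is not used in the proof. Proposition \ref{prp:mp}, which we do use, is the case $G=1$. Applied to $\Phi u=1_Yu$, the theorem extends the result of \cite{MP} from completely bounded idempotent multipliers to all idempotent multipliers. Corollary \ref{cor:iso} gives Proposition \ref{prp:kr}(iii) with $\varepsilon_0=(\sqrt2-1)/2$ and with no bound on $\Phi\inv$. In Section \ref{sec:remarks} we show that the optimal constants in (i) and (ii) are $(1+\sqrt2)/2$ and $(1+\sqrt3)/2$. We do not claim that the constant in Corollary \ref{cor:iso} is optimal.

\medskip

The plan of the proof comes from loop theory. A bijection $\alpha$ between groups is a \emph{half-isomorphism} if $\alpha(xy)\in\{\alpha(x)\alpha(y),\,\alpha(y)\alpha(x)\}$ for all $x$, $y$.

\begin{proposition}[\cite{Scott}, Theorem 1]\label{prp:scott}
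The only half-isomorphisms between groups are the isomorphisms and the anti-isomorphisms.
\end{proposition}

To extend this to a class of Moufang loops, Kinyon, Stuhl and Vojt\v{e}chovsk\'{y} \cite{KSV} restrict the map to small subloops, where the known theorem applies. This yields the \emph{semi-homomorphism} identity $\alpha(xyx)=\alpha(x)\alpha(y)\alpha(x)$, which holds globally because it does not distinguish the two alternatives. They then use that identity to compute with elements on which the alternatives conflict.

We follow the same route. Proposition \ref{prp:mp}, applied over cosets of cyclic subgroups, gives the semi-homomorphism identity with no loss in the constant. The identity determines $\alpha$ on a whole double coset $\sbl{x}y\sbl{x}$ from three of its values, and norm estimates on this double coset lead to a half-isomorphism. The proofs of Walter's theorem and of Proposition \ref{prp:kr}(iii) reach the same dichotomy through Kadison's theorem on surjective isometries, which is not available here.

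\section{Homomorphisms of Small Norm}\label{sec:small}

This section leads up to Theorem \ref{thm:key}, which says that $\alpha$ either preserves or reverses each product that lies in its domain.

Let $\Phi\ne0$ be induced by $\alpha:Y\to G$, and fix $C$ with $\|\Phi\|\le C<(1+\sqrt2)/2$. Translations are isometric, so we assume that $1\in Y$ and $\alpha(1)=1$. The assertion to be proved is then purely algebraic: $Y$ is a subgroup, and $\alpha$ is a homomorphism or an anti-homomorphism.

We need two facts from \cite{Eymard} about a discrete group $H$. Closed balls of $B(H)$ are closed under pointwise limits. If $N$ is normal in $H$, then $B(H/N)$ is isometrically the space of functions in $B(H)$ that are constant on cosets of $N$.

\begin{lemma}\label{lem:discrete}
The map $\alpha$ still induces a homomorphism of norm at most $C$ when $G$ and $H$ are given the discrete topology.
\end{lemma}
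\begin{proof}
For finitely supported $\xi\in\ell^2(G)$ and a compact neighborhood $U$ of $1$, put $\xi_U=|U|^{-1/2}\sum_g\xi(g)1_{gU}\in L^2(G)$. Given $\xi$, $\eta$ and $g$, we have $\langle\lambda(g)\xi_U,\eta_U\rangle=\langle\lambda(g)\xi,\eta\rangle$ as soon as $U$ is small. So $u=\langle\lambda(\cdot)\xi,\eta\rangle$ is a pointwise limit of elements of $A(G)$ of norm at most $\|\xi\|\|\eta\|$. Therefore $u\circ\alpha$, extended by zero, has norm at most $C\|\xi\|\|\eta\|$ in the Fourier--Stieltjes algebra of the discrete group $H$. Another pointwise limit gives this for all $\xi$, $\eta\in\ell^2(G)$.
\end{proof}

We therefore take $G$ and $H$ to be discrete until the proof of Theorem \ref{thm:main} is complete.

\begin{lemma}\label{lem:cyclic}
Let $x\in Y$, and let $K$ be a cyclic subgroup of $G$. Then $\alpha\inv(\alpha(x)K)=xH_1$ for a subgroup $H_1$ of $H$, and $h\mapsto\alpha(x)\inv\alpha(xh)$ is a homomorphism $H_1\to K$.
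\end{lemma}
\begin{proof}
After a translation we may take $x=1$. Put $H_1=\alpha\inv(K)$. For a character $\chi$ of $K$ there are unit vectors $\xi_N\in\ell^2(K)$ with $\lambda(k)\xi_N-\chi(k)\xi_N\to0$ for all $k\in K$. The functions $\langle\lambda(\cdot)\xi_N,\xi_N\rangle$ tend to $\chi$ on $K$ and vanish off $K$. Hence the function $v_\chi$ that equals $\chi\circ\alpha$ on $H_1$ and $0$ elsewhere has norm at most $C$ in $B(H)$. Taking $\chi=1$, we see from Proposition \ref{prp:mp} that $H_1$ is a coset containing $1$, and so a subgroup.

If $v\in B(H)$ and $M$ is a scalar matrix, then $\|(M_{ij}v(x_iy_j))\|\le\|v\|\|M\|$ for any $x_i$, $y_j\in H$, because $(M_{ij}\pi(x_iy_j))$ has norm $\|M\|$ for every unitary representation $\pi$. Let $h$, $h'\in H_1$, and put $g=\alpha(h)\inv\alpha(hh')\alpha(h')\inv\in K$. Take $v=v_\chi$, $(x_i)=(1,h)$, $(y_j)=(1,h')$ and $M=\frac1{\sqrt2}\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$. After multiplying rows and columns by unimodular scalars, we get
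\begin{equation}\label{eqn:two}
C^2\ge\left\|\frac1{\sqrt2}\begin{pmatrix}1&1\\1&-\chi(g)\end{pmatrix}\right\|^2=1+\frac{|1-\chi(g)|}{2}\,.
\end{equation}
If $g\ne1$, then $|1-\chi(g)|\ge\sqrt3$ for some $\chi$, and so $C\ge(1+\sqrt3)/2$. Thus $g=1$.
\end{proof}

\begin{corollary}\label{cor:semi}
Let $x$, $y\in Y$ and $j\in\ZZ$. Then $x(x\inv y)^j\in Y$ and
\begin{equation}\label{eqn:line}
\alpha\bigl(x(x\inv y)^j\bigr)=\alpha(x)\bigl(\alpha(x)\inv\alpha(y)\bigr)^j\,.
\end{equation}
In particular $y^j$, $xyx\in Y$, with $\alpha(y^j)=\alpha(y)^j$ and $\alpha(xyx)=\alpha(x)\alpha(y)\alpha(x)$.
\end{corollary}
\begin{proof}
Apply Lemma \ref{lem:cyclic} with $K=\sbl{\alpha(x)\inv\alpha(y)}$. For the last sentence, first put $x=1$ in \eqref{eqn:line}, and then use \eqref{eqn:line} with $j=-1$ and with $y\inv$ in place of $y$.
\end{proof}

\begin{lemma}\label{lem:inj}
It suffices to prove Theorem \ref{thm:main} for injective $\alpha$.
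\end{lemma}
\begin{proof}
Let $N=\alpha\inv(1)$ and $x\in Y$. By Lemma \ref{lem:cyclic}, $\alpha\inv(\sbl{\alpha(x)})$ is a subgroup on which $\alpha$ is a homomorphism with kernel $N$. So $x$ normalizes $N$, and $\alpha\inv(\alpha(x))=xN$. Thus $\alpha$ factors through an injective map on the subset $Y/N$ of the group $\sbl{Y}/N$. This map induces a homomorphism $A(G)\to B(\sbl{Y}/N)$ of norm at most $C$. If it is a homomorphism or an anti-homomorphism on a subgroup, then so is $\alpha$.
\end{proof}

Assume henceforth that $\alpha$ is injective. Then $\Phi$ preserves finiteness of supports, so it maps $A(G)$ into $A(H)$. Let
\[
T=\Phi^*:\VN(H)\to\VN(G)\,,\qquad\|T\|\le C\,.
\]
We identify group elements with their left translation operators, so that $T(x)=\alpha(x)$ for $x\in Y$ and $T(x)=0$ for $x\notin Y$. Let $\tau$ be the canonical trace and $\|F\|_2=\tau(F^*F)^{1/2}$. The coefficient of $T(F)$ at $\alpha(x)$ is the coefficient of $F$ at $x$, and all other coefficients of $T(F)$ vanish. Hence
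\begin{equation}\label{eqn:ltwo}
\|T(F)\|_2\le\|F\|_2\,.
\end{equation}

Let $\TT_n$ be the group of $n$th roots of unity, and let $\TT_\infty=\TT$ be the circle. We agree that $1/\infty=0$ and $\infty\ZZ=\{0\}$. Given $x$, $y\in Y$, we will always write
\[
a=\alpha(x)\,,\qquad b=\alpha(y)\,,\qquad\Gamma=\TT_n\,,
\]
where $n$ is the common order of $x$ and $a$. The normalized Haar measure of $E\subseteq\Gamma$ is denoted by $|E|$. For a bounded Borel function $\varphi$ on $\Gamma$, both $\|\varphi(x)\|_2$ and $\|\varphi(a)\|_2$ equal the norm of $\varphi$ in $L^2(\Gamma)$. By Corollary \ref{cor:semi} and \eqref{eqn:ltwo}, we have $T(\varphi(x))=\varphi(a)$.

\begin{lemma}\label{lem:corner}
Let $E\subseteq\Gamma$ be a Borel set, $p=1_E(x)$ and $q=1_E(a)$. If $F=(1-p)h(1-p)$ with $h\in H$, then
\[
\|T(F)q\|^2\le0.46\qquad\text{and}\qquad\|qT(F)q\|_2^2\le\frac{|E|}{10}\,.
\]
\end{lemma}
\begin{proof}
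For $\zeta\in\TT$ we have $\|p+\zeta F\|\le1$, so $\|q+\zeta T(F)\|\le C$. Let $\xi$ be a unit vector in the range of $q$. Averaging $\|\xi+\zeta T(F)\xi\|^2$ over $\zeta=\pm1$ gives $\|T(F)\xi\|^2\le C^2-1<0.46$.

A suitable choice of $\zeta$ also gives $|\langle T(F)\xi,\xi\rangle|\le C-1$. Hence the real and imaginary parts of $X=qT(F)q$ have norm at most $C-1$, and
\[
\|X\|_2^2=\|\operatorname{Re}X\|_2^2+\|\operatorname{Im}X\|_2^2\le2(C-1)^2\tau(q)\le|E|/10\,.\qedhere
\]
\end{proof}

For the rest of this section suppose that $x$, $y$ and $xy$ all lie in $Y$, and put
\[
c=\alpha(xy)b\inv\,,\qquad d=bab\inv\,.
\]
Thus $\alpha(xy)=ab$ means $c=a$, while $\alpha(xy)=ba$ means $c=d$. By \eqref{eqn:line} for the pair $y$, $xy$, we have $x^iy\in Y$ and $\alpha(x^iy)=c^ib$. In particular, $c$ has order $n$. Since $x^iyx^j=x^j(x^{i-j}y)x^j$, the semi-homomorphism identity shows that $\sbl{x}y\sbl{x}\subseteq Y$ and
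\begin{equation}\label{eqn:double}
\alpha(x^iyx^j)=a^jc^{i-j}ba^j=a^jc^{i-j}d^jb\,.
\end{equation}

The next lemma turns \eqref{eqn:double} and Lemma \ref{lem:corner} into a statement about two random variables. We write $[S]$ for $1$ if the statement $S$ is true and for $0$ otherwise.

\begin{lemma}\label{lem:random}
There are $\Gamma$-valued random variables $s$, $t$ with the following properties.
\begin{enumerate}
\item[(i)] $\mathbb{E}(s^it^l)\ge0$, $\mathbb{E}(s^i)=[a^i=c^i]$ and $\mathbb{E}(t^l)=[c^l=d^l]$ for all $i$, $l\in\ZZ$.
\item[(ii)] $\mathbb{P}(s\ne1,\ t\ne1)\le0.46$.
\item[(iii)] For every Borel set $E\subseteq\Gamma$,
\[
\mathbb{E}\,\bigl|\{z\in\Gamma\mid zs\in E,\ zt\in E,\ z\notin E,\ zst\notin E\}\bigr|\le|E|/10\,.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Mean$ be a translation invariant mean on $\ZZ$, acting in the variable $k$, and set
\[
P(i,j,l)=\Mean\,[a^ic^{j+k}d^l=c^k]\,.
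\]
For a trigonometric polynomial $\Theta(\rho,\psi,\sigma)=\sum\theta_{ijl}\,\rho^i\psi^j\sigma^l$ on $\TT^3$, let $\Theta_k=\sum\theta_{ijl}\,a^ic^{j+k}d^l$. Invariance of the mean gives
\[
\Mean\|\Theta_k\|_2^2=\sum\theta_{ijl}\,\overline{\theta_{i'j'l'}}\,P(i-i',j-j',l-l')\,.
\]
So $P$ is positive definite, and $P(0,0,0)=1$. By Bochner's theorem there are $\TT$-valued random variables $\rho$, $\psi$, $\sigma$ such that
\[
\mathbb{E}(\rho^i\psi^j\sigma^l)=P(i,j,l)\,,\qquad\Mean\|\Theta_k\|_2^2=\mathbb{E}|\Theta(\rho,\psi,\sigma)|^2\,.
\]
Each of $\rho$, $\psi$, $\sigma$ is uniformly distributed on $\Gamma$, since $a$, $c$, $d$ have order $n$. The same is true of $\rho\sigma/\psi$, because \eqref{eqn:double} and the injectivity of $\alpha$ give
\[
P(j,-j,j)=\Mean\,[\alpha(x^kyx^j)=\alpha(x^ky)]=[x^j=1]\,.
\]
Put $s=\rho/\psi$ and $t=\sigma/\psi$. Then $\mathbb{E}(s^it^l)=P(i,-i-l,l)$, and (i) follows.

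We claim that for all bounded Borel functions $f_1,\dots,f_4$ on $\Gamma$,
\begin{equation}\label{eqn:four}
\Mean\bigl\|f_1(a)\,T\bigl(f_2(x)x^kyf_3(x)\bigr)f_4(a)\bigr\|_2^2
=\mathbb{E}\bigl|f_1(\psi s)f_2(\psi)f_3(\psi st)f_4(\psi t)\bigr|^2\,.
\end{equation}
If the $f_i$ are trigonometric polynomials, then by \eqref{eqn:double} the operator on the left is $\Theta_kb$, where $\Theta=f_1(\rho)f_2(\psi)f_3(\rho\sigma/\psi)f_4(\sigma)$, and the claim holds. In general, approximate each $f_i$ in $L^2(\Gamma)$ by trigonometric polynomials that are uniformly bounded on $\Gamma$. The operators on the left converge in $\|\cdot\|_2$, uniformly in $k$, by \eqref{eqn:ltwo} and the boundedness of $T$. The right side converges because each of the four arguments is uniformly distributed on $\Gamma$. This proves \eqref{eqn:four}.

Take $f_1=f_4=1_E$ and $f_2=f_3=1-1_E$. Lemma \ref{lem:corner} with $h=x^ky$ yields
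\[
\mathbb{P}(\psi s\in E,\ \psi t\in E,\ \psi\notin E,\ \psi st\notin E)\le|E|/10\,.
\]
Averaging this over all translates of $E$ in $\Gamma$ gives (iii).

Now take $f_1=1$ instead. Since $\|T(F)q\|_2^2\le\|T(F)q\|^2|E|$, the same argument gives
\[
\mathbb{E}\,\bigl|\{z\in\Gamma\mid zt\in E,\ z\notin E,\ zst\notin E\}\bigr|\le0.46\,|E|\,.
\]
Let $E=\{1\}$ if $\Gamma$ is finite, and otherwise let $E$ run through arcs shrinking to $1$. Whenever $s\ne1$ and $t\ne1$, the set on the left is eventually $t\inv E$. Dividing by $|E|$ and using Fatou's lemma, we obtain (ii).
\end{proof}

\begin{theorem}\label{thm:key}
If $x$, $y$, $xy\in Y$, then one of the following holds:
\begin{enumerate}
\item[(i)] $\alpha(x^iyx^j)=a^iba^j$ for all $i$, $j\in\ZZ$,
\item[(ii)] $\alpha(x^iyx^j)=a^jba^i$ for all $i$, $j\in\ZZ$.
\end{enumerate}
\end{theorem}
\begin{proof}
By \eqref{eqn:double}, we must show that $c=a$ or $c=d$. Suppose not, and let $s$, $t$ be as in Lemma \ref{lem:random}. The sets $\{i\mid a^i=c^i\}$ and $\{l\mid c^l=d^l\}$ are subgroups $m\ZZ$ and $m'\ZZ$ of $\ZZ$, with $2\le m,m'\le\infty$. By Lemma \ref{lem:random}(i), $s$ is uniformly distributed on $\TT_m$ and $t$ on $\TT_{m'}$. In particular, these groups lie in $\Gamma$.

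The moments $\mathbb{E}(s^it^l)$ are nonnegative and equal $1$ on $m\ZZ\times m'\ZZ$. Hence
\[
\mathbb{P}(s=t=1)=\lim_{N\to\infty}\frac1{N^2}\sum_{i,l=1}^N\mathbb{E}(s^it^l)\ge\frac1{mm'}\,,
\]
and so
\begin{equation}\label{eqn:incl}
0.46\ge\mathbb{P}(s\ne1,\ t\ne1)=1-\frac1m-\frac1{m'}+\mathbb{P}(s=t=1)\ge\Bigl(1-\frac1m\Bigr)\Bigl(1-\frac1{m'}\Bigr)\,.
\end{equation}
Since $\frac23\cdot\frac34>0.46$, either $m=m'=3$ or one of $m$, $m'$ equals $2$.

Suppose that $m=m'=3$, and let $E=\{e^{2\pi i\vartheta}\in\Gamma\mid0\le\vartheta<1/3\}$. The set in Lemma \ref{lem:random}(iii) is $s\inv E$ if $s=t\ne1$, and is empty otherwise. Thus $\mathbb{P}(s=t\ne1)\le1/10$. Adding this to \eqref{eqn:incl} gives $\frac13+\mathbb{P}(s=t)\le0.56$. This is impossible, because
\[
\mathbb{P}(s=t)=\frac13\sum_{i=0}^2\mathbb{E}(s^it^{-i})\ge\frac13\,.
\]

In the remaining case we may take $m=2$, since the properties of $s$ and $t$ used below are symmetric. Let $E=\{e^{2\pi i\vartheta}\in\Gamma\mid0\le\vartheta<1/2\}$, so that $\Gamma$ is the disjoint union of $E$ and $-E$, and let $f(t)=|E\cap tE|$. The set in Lemma \ref{lem:random}(iii) is empty if $s=1$. If $s=-1$ it is $t\inv E\setminus E$, which has measure $\frac12-f(t)$. The Fourier coefficients of $f$ are nonnegative and summable, so $\mathbb{E}(sf(t))\ge0$. Also $\mathbb{E}(s)=0$. Therefore
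\[
\frac1{20}\ge\mathbb{E}\Bigl(\frac{1-s}2\Bigl(\frac12-f(t)\Bigr)\Bigr)\ge\frac12\,\mathbb{E}\Bigl(\frac12-f(t)\Bigr)\,.
\]
For $t=e^{2\pi i\vartheta}\in\Gamma$ with $|\vartheta|\le\frac12$ we have $\frac12-f(t)=|\vartheta|$. The mean of this over $\TT_{m'}$ is $\frac14$ if $m'$ is even or infinite, and $\frac14(1-1/m'^2)\ge\frac29$ if $m'$ is odd. We arrive at $\frac1{20}\ge\frac19$, a contradiction.
\end{proof}

\section{Proof of the Main Theorem}

We keep the notation and the reductions of Section \ref{sec:small}. It remains to control the domain $Y$. Proposition \ref{prp:mp} cannot be applied to $1_Y$, because for nonamenable $G$ the constant function $1$ is not a pointwise limit of a bounded net in $A(G)$. We use the double coset again instead.

\begin{lemma}\label{lem:domain}
The set $Y$ is a subgroup of $H$.
\end{lemma}
\begin{proof}
By Corollary \ref{cor:semi}, $Y$ is closed under inverses. Suppose that $x$, $y\in Y$ and $xy\notin Y$. The set $J=\{j\in\ZZ\mid x^jy\in Y\}$ contains $0$. By \eqref{eqn:line}, it contains $j+(k-j)\ZZ$ whenever it contains $j$ and $k$. If $J\ne\{0\}$, we apply this to two elements at minimal distance. In any case $J=r\ZZ$ with $2\le r\le\infty$. Since $n\ZZ\subseteq J$, we have $\TT_r\subseteq\Gamma$.

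By the semi-homomorphism identity, $x^iyx^j\in Y$ if and only if $i-j\in r\ZZ$. Moreover, either $\alpha(x^iyx^j)=a^iba^j$ for all such $i$, $j$, or $\alpha(x^iyx^j)=a^jba^i$ for all such $i$, $j$. For $r=\infty$ this is the identity itself, and for finite $r$ it follows from the identity and Theorem \ref{thm:key} applied to $x^r$, $y$. Both alternatives give
\begin{equation}\label{eqn:avg}
T\bigl(\varphi(x)\,y\,\varphi(x)\bigr)=\int_{\TT_r}\varphi(\omega a)\,b\,\varphi(\bar\omega a)\,d\omega
\end{equation}
for trigonometric polynomials $\varphi$, where $d\omega$ is normalized Haar measure. By \eqref{eqn:ltwo} and bounded approximation in $L^2(\Gamma)$, this holds for all bounded Borel functions $\varphi$ on $\Gamma$. We take $\varphi=1-1_E$, and put $F=\varphi(x)y\varphi(x)$ and $q=1_E(a)$, as in Lemma \ref{lem:corner}.

If $r=\infty$, then $\Gamma=\TT$ and $T(F)=\sum_j\widehat\varphi(j)^2a^jba^j$. Here $\widehat\varphi(0)=1-|E|$ and $\sum_{j\ne0}|\widehat\varphi(j)|^2\le|E|$, so $\|T(F)-b\|\le3|E|$. For a short arc $E$ we get $\|T(F)q\|\ge1-3|E|$, contrary to Lemma \ref{lem:corner}.

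So $r$ is finite. Let $E$ be any translate in $\Gamma$ of $E_0=\{e^{2\pi i\vartheta}\in\Gamma\mid0\le\vartheta<1/r\}$. The sets $\omega E$ with $\omega\in\TT_r$ partition $\Gamma$. Hence $\varphi(\bar\omega a)q$ equals $0$ for $\omega=1$ and $q$ otherwise, and $\sum_{\omega\ne1}\varphi(\omega a)=r-2+q$. Now \eqref{eqn:avg} yields
\[
T(F)q=\frac{r-2+q}{r}\,bq\,,\qquad qT(F)q=\Bigl(1-\frac1r\Bigr)qbq\,.
\]
The first formula and Lemma \ref{lem:corner} give $(1-2/r)^2\le0.46$, so $r\le6$.

The average of $\|qbq\|_2^2=\tau(qbqb\inv)$ over all translates $E$ of $E_0$ is
\[
\sum_{j\in\ZZ/n\ZZ}|\widehat{1_{E_0}}(j)|^2\,\tau(a^jba^{-j}b\inv)\ge|E_0|^2=\frac1{r^2}\,.
\]
The second formula and Lemma \ref{lem:corner} therefore give $(1-1/r)^2/r\le1/10$. But for $r=2,\dots,6$ the left side equals $\frac18$, $\frac4{27}$, $\frac9{64}$, $\frac{16}{125}$, $\frac{25}{216}$, and each of these exceeds $\frac1{10}$.
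\end{proof}

Theorem \ref{thm:main} now follows. By Lemma \ref{lem:domain} and Theorem \ref{thm:key}, $Y$ is a group and
\[
\{\alpha(xy),\,\alpha(yx)\}=\{\alpha(x)\alpha(y),\,\alpha(y)\alpha(x)\}\qquad(x,y\in Y)\,.
\]
Since $\alpha$ also preserves inverses, $\alpha(Y)$ is a subgroup of $G$, and $\alpha$ is a half-isomorphism of $Y$ onto it. By Proposition \ref{prp:scott}, $\alpha$ is a homomorphism or an anti-homomorphism. The optimality of the constant is shown in Example \ref{exm:sharp}.

\begin{proof}[Proof of Corollary \ref{cor:iso}]
An isomorphism $A(G)\to A(H)$ is induced by a homeomorphism $H\to G$ of the spectra, so Theorem \ref{thm:main} applies directly.

For an isomorphism $\Psi:B(G)\to B(H)$ we argue along the lines of \cite{Pham,KR}. After translations, Theorem \ref{thm:main} shows that the restriction of $\Psi$ to $A(G)$ is induced by a continuous homomorphism or anti-homomorphism $\theta:H_0\to G$ on an open subgroup. Since $A(G)$ is an ideal with no common zero,
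\begin{equation}\label{eqn:ideal}
(\Psi v)(x)=v(\theta(x))\qquad(v\in B(G),\ x\in H_0)\,.
\end{equation}
The restriction of $\Psi\inv$ to $A(H)$ is induced by a continuous map $\beta$. By \eqref{eqn:ideal}, $\beta$ is defined on $\theta(H_0)$ and $\beta(\theta(x))=x$. Thus $\theta$ is a homeomorphism onto its image. That image is a locally compact subgroup, hence closed. It is also dense, since $\Psi$ is injective and $A(G)$ is regular. So $\theta(H_0)=G$. Finally, \eqref{eqn:ideal} shows that $\Psi\inv(1-1_{H_0})=0$, whence $H_0=H$.
\end{proof}

\section{Remarks and open problems}\label{sec:remarks}

Here we discuss the sharpness of the constants and the role of the exponent $2$. The groups are again arbitrary locally compact groups. The extremal examples are abelian and go back to \cite{Saeki,KW}.

\begin{example}\label{exm:sharp}
Let $G=1$, $H=\ZZ/4\ZZ$ and $Y=\{0,1\}$. The induced homomorphism has norm
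\[
\|1_Y\|=\frac14\sum_{k=0}^3|1+i^k|=\frac{1+\sqrt2}2\,,
\]
and $Y$ is not a coset.

Next let $G=H=\ZZ/2\ZZ\times\ZZ/3\ZZ$, with $\alpha(0,j)=(0,j)$ and $\alpha(1,j)=(1,j+1)$. This bijection is not affine. The norm of the induced automorphism is the maximum of $\|\chi\circ\alpha\|$ over the characters $\chi$, which is
\[
\frac{|1+e^{2\pi i/3}|+|1-e^{2\pi i/3}|}2=\frac{1+\sqrt3}2\,.
\]
In both cases $\VN(G)$ is commutative, so $\|\Phi\|_{cb}=\|\Phi\|$.
\end{example}

The $2\times2$ matrix argument of \cite{KR}, with the norm evaluated exactly, now gives the best constants in Proposition \ref{prp:kr}(i) and (ii).

\begin{corollary}
Proposition \ref{prp:kr}(i) holds with $(1+\sqrt2)/2$ in place of $\sqrt5/2$, and Proposition \ref{prp:kr}(ii) holds with $(1+\sqrt3)/2$ in place of $\sqrt{3/2}$. Neither constant can be increased, even for the completely bounded norm.
\end{corollary}
\begin{proof}
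Normalize so that $\alpha(1)=1$. Then $Y$ is a subgroup, by Theorem \ref{thm:main} in the first case and because $Y=H$ in the second. For $x$, $y\in Y$, apply $\mathrm{id}_{M_2}\otimes\Phi^*$ to the unitary $\frac1{\sqrt2}\left(\begin{smallmatrix}1&y\\x&-xy\end{smallmatrix}\right)$. As in \eqref{eqn:two}, we get
\[
\|\Phi\|_{(2)}^2\ge1+\tfrac12\|1-\lambda(g)\|\,,\qquad g=\alpha(x)\inv\alpha(xy)\alpha(y)\inv\,.
\]
If $g$ has order $k\ge2$, possibly infinite, then the spectrum of $\lambda(g)$ contains $\TT_k$, and so $\|\Phi\|_{(2)}\ge(1+\sqrt3)/2$. Hence $g=1$. Sharpness follows from Example \ref{exm:sharp}.
\end{proof}

For isomorphisms and the ordinary norm, the best constant in Corollary \ref{cor:iso} lies between $(1+\sqrt2)/2$ and $(1+\sqrt3)/2$. The following questions have positive answers for abelian groups \cite{KW}, and we leave them open in general.

\begin{problem}
Let $\Phi:A(G)\to A(H)$ be an algebra isomorphism. Does $\|\Phi\|<(1+\sqrt3)/2$ imply that $\Phi$ is isometric? Does $\|\Phi\|<\sqrt2$ imply that $G$ and $H$ are isomorphic?
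\end{problem}

\medskip

For $1<p<\infty$, let $A_p(G)$ be the Fig\`a-Talamanca--Herz algebra \cite{Herz}, indexed so that its dual is the weak$^*$ closed span of the left translations on $L^p(G)$. Its spectrum is $G$, and $A_2(G)=A(G)$. A perturbation similar to that in Lemma \ref{lem:corner} shows that Walter's theorem holds for every $p$, and that the anti-affine alternative is needed only for $p=2$. The nearest earlier results known to us are Herz's theorem on the asymmetry of convolution norms on finite nonabelian groups \cite{Herz2}, and the theorem of Gardella and Thiel \cite{GT} on isomorphisms that preserve convolution rather than the pointwise product.

\begin{proposition}
Let $1<p<\infty$ and $p\ne2$. Every contractive algebra isomorphism $A_p(G)\to A_p(H)$ is induced by an affine homeomorphism. In particular, the Banach algebra $A_p(G)$ determines $G$.
\end{proposition}
\begin{proof}
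The isomorphism is induced by a homeomorphism $\alpha:H\to G$, and we may assume that $\alpha(1)=1$. By duality and the construction in Lemma \ref{lem:discrete}, the norm of a finite sum $\sum c_x\alpha(x)$ on $\ell^p(G)$ is at most the norm of $\sum c_xx$ on $L^p(H)$. Transposition replaces $p$ by its conjugate and $\alpha$ by $x\mapsto\alpha(x\inv)\inv$, so we may assume that $p<2$.

Let $a=\alpha(x)$, $b=\alpha(y)$, $w=\alpha(yx)$ and $K=\sbl{a}$, and suppose that $w\ne ba$. If $b\inv w\in K$, choose a character $\chi$ of $K$ with $\chi(b\inv w)\ne\chi(a)$. Otherwise let $\chi=1$. Put $\omega=\overline{\chi(a)}$. By \cite{BCL},
\[
\|f+g\|_p^2+(p-1)\|f-g\|_p^2\le2\|f\|_p^2+2\|g\|_p^2\,.
\]
With the Cauchy--Schwarz inequality, this shows that for complex $\varepsilon$ the operator $(1+\omega x)+\varepsilon y(1-\omega x)$ on $L^p(H)$ has norm at most $2(1+|\varepsilon|^2/(p-1))^{1/2}$. Hence $S=(1+\omega a)+\varepsilon(b-\omega w)$ has norm at most $2+O(|\varepsilon|^2)$ on $\ell^p(G)$.

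Choose unit vectors $\xi_N\in\ell^p(K)$ with $k\xi_N-\chi(k)\xi_N\to0$ for all $k\in K$. Then $(b-\omega w)\xi_N=\gamma\xi_N+\eta_N+o(1)$, where $\gamma$ is a scalar and the $\eta_N$ vanish on $K$ and have a common norm $\delta$. By the choice of $\chi$, the numbers $\gamma$ and $\delta$ are not both zero. If the argument of $\varepsilon$ is chosen so that $\varepsilon\gamma\ge0$, then
\[
\|S\|^p\ge(2+|\varepsilon\gamma|)^p+|\varepsilon|^p\delta^p\,.
\]
Since $p<2$, this contradicts the upper bound as $\varepsilon\to0$. So $\alpha(yx)=\alpha(y)\alpha(x)$.
\end{proof}

\begin{problem}
For $p\ne2$, find the infimum of the norms of the homomorphisms $A_p(G)\to A_p(H)$ that are neither zero nor induced by an affine map.
\end{problem}

\begin{thebibliography}{99}

\bibitem{BCL} K. Ball, E. A. Carlen and E. H. Lieb, Sharp uniform convexity and smoothness inequalities for trace norms, \emph{Invent. Math.} \textbf{115} (1994), 463--482.

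\bibitem{Cohen} P. J. Cohen, On homomorphisms of group algebras, \emph{Amer. J. Math.} \textbf{82} (1960), 213--226.

\bibitem{Eymard} P. Eymard, L'alg\`ebre de Fourier d'un groupe localement compact, \emph{Bull. Soc. Math. France} \textbf{92} (1964), 181--236.

\bibitem{GT} E. Gardella and H. Thiel, Isomorphisms of algebras of convolution operators, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} \textbf{55} (2022), 1433--1471.

\bibitem{Herz} C. Herz, Harmonic synthesis for subgroups, \emph{Ann. Inst. Fourier} \textbf{23} (1973), 91--123.

\bibitem{Herz2} C. Herz, On the asymmetry of norms of convolution operators I, \emph{J. Funct. Anal.} \textbf{23} (1976), 11--22.

\bibitem{IS} M. Ilie and N. Spronk, Completely bounded homomorphisms of the Fourier algebras, \emph{J. Funct. Anal.} \textbf{225} (2005), 480--499.

\bibitem{KW} N. J. Kalton and G. V. Wood, Homomorphisms of group algebras with norm less than $\sqrt2$, \emph{Pacific J. Math.} \textbf{62} (1976), 439--460.

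\bibitem{KSV} M. Kinyon, I. Stuhl and P. Vojt\v{e}chovsk\'{y}, Half-isomorphisms of Moufang loops, \emph{J. Algebra} \textbf{450} (2016), 152--161.

\bibitem{KR} Y. Kuznetsova and J. Roydor, Homomorphisms with small bound between Fourier algebras, \emph{Israel J. Math.} \textbf{217} (2017), 283--301; arXiv:1706.00701.

\bibitem{MP} J. Mudge and H. L. Pham, Idempotents with small norms, \emph{J. Funct. Anal.} \textbf{270} (2016), 4597--4603.

\bibitem{Pham} H. L. Pham, Contractive homomorphisms of the Fourier algebras, \emph{Bull. London Math. Soc.} \textbf{42} (2010), 937--947.

\bibitem{Saeki} S. Saeki, On norms of idempotent measures, \emph{Proc. Amer. Math. Soc.} \textbf{19} (1968), 600--602.

\bibitem{Scott} W. R. Scott, Half-homomorphisms of groups, \emph{Proc. Amer. Math. Soc.} \textbf{8} (1957), 1141--1144.

\bibitem{Walter} M. E. Walter, $W^*$-algebras and nonabelian harmonic analysis, \emph{J. Funct. Anal.} \textbf{11} (1972), 17--38.

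\end{thebibliography}

\end{document}
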